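\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\newcommand{\on}{\operatorname}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fC}{\mathfrak C}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\pD}{{}^p\cD}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
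\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\val}{val}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\theoremstyle{definition}
\newtheorem{Emp}[theorem]{}
\newtheorem{Int}{}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Perversity of character sheaves of positive depth]{Perversity of character sheaves of positive depth on loop Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ng\^o and Yun proposed a construction of character sheaves of arbitrary depth on a loop Lie algebra, indexed by polar data. We prove that these sheaves and their derived coinvariants are perverse in the sense of Bouthier--Kazhdan--Varshavsky, provided that the breaks of the polar datum avoid an explicit finite set of non-integers. This covers all unramified data and all cuspidal supports. For every polar datum we prove a cohomological form of Harish-Chandra's bound on characters, with a constant depending only on the root system.
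\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\begin{Int}
{\bf The finite-dimensional case.} Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $p$. A character sheaf on $\on{Lie}G$ is the Fourier--Deligne transform of a simple equivariant perverse sheaf supported on the closure of one orbit \cite{Lu,Mi}. It is perverse because the Fourier transform is $t$-exact.
\end{Int}

\begin{Int}
{\bf The affine case.} (a) Let $\rho\geq1$ be the semisimple rank of $G$, and let $h$ be the largest Coxeter number of a simple factor. We assume throughout that $p>4h$. Put $F=k((t))$, let $\cL G$ be the loop group, and write $\fg$ for its Lie algebra, which we identify with its dual.

\smallskip
(b) Let $\fC\subseteq\fg$ be the locus of bounded elements and $\fC_\bullet\subseteq\fC$ its regular semisimple part. Bouthier, Kazhdan and Varshavsky constructed a perverse $t$-structure on $\cD([\fC_\bullet/\cL G])$. They proved that the affine Grothendieck--Springer sheaf is perverse \cite{BKV1}, and later that its derived coinvariants are perverse \cite{BKV2}. These sheaves form the principal series in depth zero.

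\smallskip
(c) Following Ng\^o and Yun \cite{NY}, a {\em polar datum} is a pair $(M,\la)$. Here $\la=\sum_{u\leq0}\la_u$ is an element of a Cartan subalgebra of $\fg$ whose expansion involves only non-positive rational powers $t^u$, and $M$ is its centralizer. We call the numbers $-\val\alpha(\la)$, for roots $\alpha$ outside $M$, the {\em breaks} of $\la$. They play the role of the depths in Yu's construction of supercuspidal representations.

\smallskip
(d) We use the following version of the construction of \cite{NY}. Take a parahoric subgroup of $\cL M$ and a character sheaf on the Lie algebra of its reductive quotient whose Fourier transform has nilpotent support. Inflate this sheaf and induce it to $[\fm/\cL M]$. Let $P$ be the sum of these inductions over the standard parahorics, and let $\Ch(M)$ be the cocomplete stable category generated by $P$. It has a $t$-structure whose heart is the category of right modules over $E=\on{End}(P)$; the module $\tau$ corresponds to the derived coinvariants $\tau\otimes^L_EP$ (Lemma~\ref{L:heart}). For example, if $M$ is a torus, then $E$ is the group algebra of $\pi_0(\cL M)$.

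The functor
\[
\Phi_\la:\Ch(M)\to\cD([\fg/\cL G])
\]
takes the Fourier transform on $\fm$, pushes it forward along $Y\mapsto\la+Y$, and takes the inverse Fourier transform on $\fg$. Its shift is fixed in Lemma~\ref{L:match}. We write $\Phi_\la(N)_\bullet$ for the restriction to $[\fC_\bullet/\cL G]$.
\end{Int}

\begin{Int}
{\bf Main results.} Our main theorem is the following.
\end{Int}

\begin{Main}\label{T:A}
Assume that every break of $\la$ is either an integer or at least $12h\rho$. Then the functor $N\mapsto\Phi_\la(N)_\bullet$ is $t$-exact. In particular, $\tau\otimes^L_E\Phi_\la(P)_\bullet$ is perverse for every $E$-module $\tau$.
\end{Main}

The denominators of breaks divide the order of the Weyl group, so the hypothesis excludes finitely many numbers. It holds whenever $\la$ lies in a split Cartan subalgebra. For $k=\overline{\mathbb F}_q$ these are the data which split over an unramified extension of $\mathbb F_q((t))$.

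The next two theorems hold for all polar data. Let $d(\g)$ be the valuation of the discriminant of $\g$.

\begin{Main}\label{T:B}
Let $N$ lie in the heart of $\Ch(M)$, and put $C=12h\rho^2$. Then $\Phi_\la(N)$ is supported on $\fC$, and its $!$-stalk at every $\g\in\fC_\bullet$ lies in degrees $\geq-d(\g)-C$. Moreover, $\Phi_\la(N)_\bullet$ lies in perverse degrees $[-C,C]$.
\end{Main}

\begin{Main}\label{T:C}
The functor $N\mapsto\Phi_\la(N)_\bullet$ is fully faithful on bounded objects. The images of bounded objects for non-conjugate polar data are orthogonal.
\end{Main}

Thus, under the hypothesis of Theorem~\ref{T:A}, the $E$-modules form a full subcategory of perverse sheaves on $[\fC_\bullet/\cL G]$, closed under kernels, cokernels and extensions.

\begin{Int}
{\bf Remarks.} (a) Theorem~\ref{T:B} is an analog of Harish-Chandra's estimate $|\Theta(\g)|\ll|D(\g)|^{-1/2}$. Its constant depends neither on the sheaf nor on its depth.

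\smallskip
(b) We do not know whether Theorem~\ref{T:A} holds for small non-integral breaks, for instance for epipelagic data. In that range we prove only Theorems~\ref{T:B} and~\ref{T:C}. We treat loop Lie algebras only, and not loop groups.
\end{Int}

\begin{Int}
{\bf Relation to earlier work.} (a) For $\la=0$ and the principal series, perversity of coinvariants is the Lie algebra theorem of \cite{BKV2}; a conditional result appeared in \cite{Bo}. That proof uses a theorem of Yun which is proved by global methods. Our argument is local.

He, Heleodoro and Zhu \cite{HHZ} define tame character sheaves on loop groups, give them a $t$-structure by means of parahoric induction, and classify the simple objects on the unit Newton stratum. Our $\Ch(M)$ is a Lie algebra counterpart of their category on that stratum. In positive depth, Bezrukavnikov and Chan \cite{BC} prove perversity on a single parahoric subgroup. Ng\^o and Yun \cite{NY} prove that polar data partition $\fg$, and announce a block decomposition of character sheaves. To our knowledge, perversity on the loop Lie algebra was not known in positive depth.

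\smallskip
(b) Several of our tools are sheaf versions of arguments from $p$-adic harmonic analysis. Lemma~\ref{L:vanish} is modelled on DeBacker's descent and recovery \cite{DB}. Proposition~\ref{P:res} follows \cite{SS,MS,BeKV}; a general localization theorem of Dhillon, Varshavsky and Yang is announced in \cite{LNVY}. Proposition~\ref{P:descent} is a form of the stationary phase computations of \cite{KM,AS,Sp}.
\end{Int}

\begin{Int}
{\bf Outline of proofs.} (a) We factor $\Phi_\la$ into one step for each break $r$. Such a step commutes with descent to the centralizer of the part of $\g$ of depth less than $r$. This reduces stalk estimates to elements of depth at least $r$.

\smallskip
(b) On such elements, a sheaf of depth at most $r$ has a finite resolution by inductions from Moy--Prasad quotients of level $r$. On these quotients the step is given by finite-dimensional Fourier transforms. We pass from stalks to the quotients and back by dimension estimates. For integral $r$ the estimates are exactly what perversity requires. Otherwise they lose a bounded amount, which is absorbed by the codimension of the stratum when $r$ is large.

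\smallskip
(c) This proves left $t$-exactness. For right $t$-exactness we apply the same argument to the right adjoint of $\Phi_\la$.
\end{Int}

\begin{Int}
{\bf Plan of the paper.} Section~1 contains preliminaries and two dimension estimates. In Section~2 we study sheaves of bounded depth. In Section~3 we construct one step of the induction and show that it commutes with descent. The theorems are proved in Section~4.
\end{Int}

\section{Geometric preliminaries}

\subsection{Stalks and averages}

\begin{Emp}\label{E:stalks}
{\bf Conventions.} (a) We use the categories $\cD(-)$ of $\ell$-adic sheaves of \cite{BKV1}, recalled in \cite[Section~1]{BKV2}. All restrictions are $!$-pullbacks, and $\Hom$ denotes a complex. For an ind-fp-proper map $\pi$, the functor $\pi^!$ has a left adjoint $\pi_!$ satisfying base change. For a complex of vector spaces $V$ and $c\in\mathbb R$, we write $V\geq c$ if $H^i(V)=0$ for $i<c$.

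\smallskip
(b) A {\em point} is a point over an algebraically closed field $k'\supseteq k$. The stalk $K_z$ is obtained by extending scalars to $k'$ and taking the $!$-fiber. Our constructions commute with extension of scalars. On a scheme of finite type, a complex with zero stalks is zero.

\smallskip
(c) For a qcqs scheme $Z$, the {\em standard} $t$-structure on $\cD(Z)$ is the one compatible with filtered colimits and Verdier dual to the usual one on constructible complexes of finite level. All $!$-pullbacks and $!$-tensor products are $t$-exact for it. ``Bounded below'' for sheaves on schemes refers to this $t$-structure.

\smallskip
(d) Let $Z$ be a quasi-compact open subscheme of a pro-affine space. We write $\codim z$ for the supremum of the codimensions of the images of $z$ at finite levels. The perverse $t$-structure on $Z$ is normalized so that $\omega_Z$ is perverse. The standard $\cD^{\geq0}$ is contained in $\pD^{\geq0}$, and objects of $\pD^{\geq0}$ satisfy $K_z\geq-\codim z$.
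\end{Emp}

\begin{Lem}\label{L:stalks}
Let $Z$ be as in~\ref{E:stalks}(d), and let $K\in\cD(Z)$ be bounded below. If $K_z\geq0$ for all $z$, then $K$ lies in the standard $\cD^{\geq0}$. If $K_z\geq-2\codim z$ for all $z$, then $\Hom(\omega_Z,K)\geq0$.
\end{Lem}

\begin{proof}
Let $Q=\colim Q_i$ lie in the standard heart, with $Q_i$ constructible. For fixed $i$, the images of $Q_i\to Q_j$ have decreasing constructible supports. If all stalks of $Q$ vanish, one of these supports is empty, by compactness of the constructible topology. This gives the first assertion.

If the stalks of $Q$ vanish in codimension $<c$, these supports eventually have codimension $\geq c$, because each has finitely many generic points. Hence $\Hom(\omega_Z,Q)\geq2c$. Apply this to the cohomology objects of $K$.
\end{proof}

\begin{Emp}
{\bf Averages and Fourier transform.} (a) A {\em twisted Levi subgroup} $H\subseteq G_F$ is the centralizer of an $F$-torus. We write $R_H$ for its absolute root system, $\rho(H)$ for the rank of $R_H$, and $\rk H$ for its $F$-rank. We write $\fh$ for its Lie algebra, viewed as a Tate vector space over $k$, and put $\cD_H=\cD([\fh/\cL H])$. An invariant nondegenerate form on $\on{Lie}G$ gives a perfect pairing $\langle X,Y\rangle=\on{Res}\,(X,Y)\,dt/t$ on $\fh$. Let $\psi_Y$ be the Artin--Schreier local system attached to $\langle-,Y\rangle$.

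\smallskip
(b) Let $C$ be a coset of a lattice in an $F$-subspace of $\fh$. For $T\in\cD_H$ put
\[
\Av(T;C,Y)=\Hom(\omega_C,T|_C\otimes\psi_Y).
\]
This corresponds to the mean value of a function on $C$. When $C$ and $Y$ vary, these complexes are the stalks of a complex on the parameter space, and averages can be computed in stages. All isomorphisms of averages below are isomorphisms of such families.

\smallskip
(c) Fix a dimension theory $L\mapsto\dim L\in\ZZ$ on lattices of $\fh$. It is $\cL H$-invariant, since $\det\Ad=1$. Integration over $\fh$ is the functor $\colim_L\Av(-;L,0)[2\dim L]$. It is defined over any affine base, and is corepresented by the pro-system of the $\omega_L[-2\dim L]$. The complexes of maps from larger to smaller lattices have no negative cohomology, so this system and its equivariance involve no higher choices.

Integration against the Artin--Schreier kernel therefore defines a functor $T\mapsto\widehat T$ on $\cD_H$, compatible with restriction to subgroups (compare \cite[Section~5]{Ber}). Over an affine base it is a colimit of finite-dimensional Fourier transforms, so it is an equivalence. For a lattice $L\subseteq\fh$ with annihilator $L^\vee$ we have
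\begin{equation}\label{Eq:FT}
\Av(\widehat T;Y+L^\vee,-X)\simeq\Av(T;X+L,Y)[2\dim L],
\end{equation}
up to the Artin--Schreier line of $\langle X,Y\rangle$, which we omit.
\end{Emp}

\subsection{Moy--Prasad filtrations}

\begin{Emp}\label{E:MP}
{\bf Notation and standard facts.} See \cite{Ad,DB,KM}, and \cite{LY} for graded Lie algebras. All tori are tame, by our assumption on $p$.

\smallskip
(a) For a point $y$ of the building $\cB(H)$ we have the parahoric $H_y$, its subgroups $H_{y,u}$, its reductive quotient $L_y$, and the lattices $\fh_{y,u}$, with $\fh_{y,u}^\vee=\fh_{y,(-u)+}$. Put $V_{y,u}=\fh_{y,u}/\fh_{y,u+}$, and write $\bar X$ for the image of $X$. The unions $\fh_{\geq u}=\bigcup_y\fh_{y,u}$ and $\fh_{>u}=\bigcup_y\fh_{y,u+}$ are fp-closed, being defined by valuations of invariant polynomials. An element $X\in\fh_{y,u}$ lies in $\fh_{>u}$ if and only if $\bar X$ is nilpotent.

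\smallskip
(b) Each fiber of $V_{y,u}\to V_{y,u}/\!/L_y$ is a finite union of orbits. For nonzero nilpotent $\bar Y\in V_{y,u}$ there is a cocharacter of $L_y$ which has weight $2$ on $\bar Y$ and non-negative weights on the centralizer of $\bar Y$ in $\bigoplus_vV_{y,v}$.

\smallskip
(c) An element is {\em homogeneous of degree $u$} if it is conjugate over $\bar F$ to $t^uZ$, with $Z\in\on{Lie}G$ semisimple. For a maximal torus $S\subseteq H$, every $\g\in\fs$ has a unique expansion $\g=\sum\g_u$ into homogeneous elements $\g_u\in\fs(u)$. We have $\dim_k\fs(0)=\rk S$ and $\sum_{u\leq v<u+1}\dim_k\fs(v)=\dim S$. We write $\g_{<u}$, $\g_{\leq u}$ and $\g_{\geq u}$ for partial sums. Maximal tori over $k'((t))$ are conjugate to tori defined over $F$.

\smallskip
(d) Let $\zeta\in\fh$ be homogeneous of degree $u$, let $H'=Z_H(\zeta)$, and let $y\in\cB(H')$. The orthogonal decomposition $\fh=\fh'\oplus\fh'^\perp$ respects the filtration at $y$. Put
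\[
\Sigma_y(\zeta)=\zeta+(\fh'_{y,u}\cap\fh'_{>u}).
\]
For $X\in\Sigma_y(\zeta)$ the map $\ad X:\fh'^\perp_{y,v}\to\fh'^\perp_{y,v+u}$ is an isomorphism. For any $y\in\cB(H)$, every element of $\fh_{y,u}$ is $H_{y,0+}$-conjugate into some $\Sigma_y(\zeta)$.

\smallskip
(e) There is a mock exponential $e:\fh_{y,0+}\simeq H_{y,0+}$. For $w\in\fh_{y,b}$ with $b>0$ there is $w'\in\fh_{y,2b}$ such that
\[
\Ad(e(w))X\in X+[w,X]+\tfrac12[w,[w,X]]+[w',X]+\fh_{y,(2b+u)+}\quad\text{for all }X\in\fh_{y,u}.
\]
\end{Emp}

\begin{Lem}\label{L:slice}
Let $\zeta$ be homogeneous of degree $s$, let $H'=Z_H(\zeta)$ and $y\in\cB(H')$, and let $r\geq s$. Let $C\subseteq\Sigma_y(\zeta)$ be a coset of a lattice of $\fh'$ containing $\fh'_{y,r+}$. Then for $T\in\cD_H$, $Y\in\fh'_{y,-r}$ and $m\geq(r+s)/2$ we have
\[
\Av(T;C+\fh'^\perp_{y,m+},Y)\simeq\Av(T;C,Y).
\]
\end{Lem}

\begin{proof}
For $w\in\fh'^\perp_{y,(m-s)+}$ and $X\in C$ we have $\Ad(e(w))X\in X+[w,X]+\fh_{y,(2m-s)+}$, and $2m-s\geq r$. By~\ref{E:MP}(d) and successive approximation, $(w,X)\mapsto\Ad(e(w))X$ is an isomorphism onto $C+\fh'^\perp_{y,m+}$. The pullbacks of $T$ and of $\psi_Y$ along it come from the factor $C$.
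\end{proof}

\subsection{Two dimension estimates}

\begin{Emp}\label{E:inv}
{\bf Invariants.} Let $S\subseteq H$ be a maximal $F$-torus and $\g$ a point of $\fs_{\geq0}$. Put
\[
a_u(\g)=\dim_k\bigl(\fs(u)\cap\on{Lie}Z_H(\g_{\leq u})^{\der}\bigr),\qquad
\kappa_u(\g)=\dim_k\fs(u)-\on{trdeg}\bigl(k(\g_{\leq u})/k(\g_{<u})\bigr).
\]
Then $a_u\leq\kappa_u$. We write $a$ and $\kappa$ for the sums over $u\geq0$, and $\kappa_{<r}$, $\kappa_{\geq r}$ for partial sums. Thus $\kappa(\g)$ is the codimension of the point $\g$ in $\fs_{\geq0}$, possibly infinite. For regular $\g$, the number $a(\g)$ is the codimension of its root valuation stratum, and we put
\[
d(\g)=d_H(\g)=\sum_{\alpha\in R_H}\val\alpha(\g),\qquad 2\delta(\g)=d(\g)-\rk H+\rk S.
\]
These invariants extend by conjugation to all regular semisimple points of $\fh_{\geq0}$.
\end{Emp}

The next lemma is due to \cite{KL,Bez} for split groups; see \cite{Chi} for ramified groups. We recall the argument in our setting.

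\begin{Lem}\label{L:dim}
The affine Springer fiber $\Fl_\g$ in the affine flag variety of $H$ has dimension at most $\delta(\g)$.
\end{Lem}

\begin{proof}
Passing to the Levi subgroup $Z_H(\g_0)$, we may assume that $\g\in\fh_{>0}$. We may also replace $H$ by $H^{\rm sc}$.

Suppose that a line of $\Fl_\g$, of the type of a simple root, meets an irreducible closed $Z\subseteq\Fl_\g$ without lying in it. The points of $Z$ whose line of this type lies in $\Fl_\g$ form the zero set of a section of a line bundle. Sweeping out a component of this set by lines gives an irreducible subvariety of dimension $\geq\dim Z$ containing the given line. A minimal gallery joins any two points of $\Fl_\g$ by a chain of such lines. So the dimension may be computed near any point.

Choose a pinning of $H$, with associated vertex $x$, and a tame extension $F'/F$ splitting $S$. The Kostant section shows that $\Fl_\g$ has points at which the reduction of $\g$ in the hyperspecial quotient over $F'$ is regular. The set of these points is open, and is finite over its image in $\cL H/H_x$. The image is a finite union of $\cL S$-orbits of dimension $\dim_k\fs_{\geq0}/\Lambda$, where $\Lambda$ is the Lie algebra of the regular centralizer.

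Over $F'$, the corresponding inclusion of lattices is dual to the differential of the Chevalley map, so its determinant has valuation $d/2$. Taking Galois invariants changes the determinants of the two lattices by $(\dim S-\rk S)/2$ and $(\dim S-\rk H)/2$. Indeed, the Galois actions on their reductions are self-dual, with fixed spaces of dimensions $\rk S$ and $\rk H$. Hence $\dim_k\fs_{\geq0}/\Lambda=\delta$.
\end{proof}

For $\bar X\in V_{y,0}=\on{Lie}L_y$, let $b(\bar X)$ be the dimension of the variety of Borel subalgebras containing $\bar X$.

\begin{Lem}\label{L:codim}
Every regular semisimple point $X$ of $\fh_{y,0}$ satisfies $\codim X\geq d(X)+\kappa(X)-\delta(X)+b(\bar X)$.
\end{Lem}

\begin{proof}
Choosing a generic Borel subalgebra containing $\bar X$ lowers the codimension by $b(\bar X)$. So we may assume that $H_y=I$ is an Iwahori subgroup.

Write $X=\Ad(g^{-1})\g$ with $\g\in\fs_{\geq0}$. Take $x\in\cB(S)$ and $n\gg0$. Let $U\subseteq H_x$ be the group generated by the parahoric of $S$ and the root groups of levels $n-\val\alpha(\g)$. It is defined over $k$ and preserves $\g+\fh_{x,n}$, and
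\[
\dim U=\dim\fh_{x,n}+\dim(\fs_{\geq0}/\fs_{\geq n})+d.
\]
Consider the set of $g'$ with $\Ad(g'^{-1})(\g_{<n}+\fh_{x,n})\subseteq\on{Lie}I$. It contains $g$ and is a union of $(U,I)$-double cosets. Its quotient by $I$ has dimension at most $\delta$, by Lemma~\ref{L:dim}. By unimodularity, its quotient by $U$ has dimension at most $\delta+\dim I-\dim U$. So the point $(\g_{<n},Ug)$ has transcendence degree at most
\[
\delta-d-\kappa_{<n}+(\dim I-\dim\fh_{x,n}).
\]
This point determines the affine subspace $\Ad(g^{-1})(\g+\fh_{x,n})$, which contains $X$ and has codimension $\dim I-\dim\fh_{x,n}$. Thus $\codim X\geq d+\kappa_{<n}-\delta$ for all large $n$.
\end{proof}

\section{Sheaves of bounded depth}

\subsection{A resolution on the building}

\begin{Emp}
{\bf Depth.} Let $0\leq s\leq r$. Let $T^{s,r}_y$ be the complex on $\fh_{y,s}/\fh_{y,r+}$ formed by the averages of $T$ over cosets. We say that $T$ has {\em depth $\leq r$ on $\fh_{\geq s}$} if
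\[
\Av(T;X+\fh_{y,u},Y)=0
\]
for all $y$, all $u>r$, and all points $X\in\fh_{y,s}$, $Y\in\fh_{y,-u}$ with $\bar Y$ not nilpotent. By \eqref{Eq:FT}, this holds if $\widehat T$ is supported on $\fh_{\geq-r}$.

In this subsection we use only equivariance under $\cL H^{\rm sc}$. Buildings and parahorics are those of $H^{\rm sc}$.
\end{Emp}

\begin{Lem}\label{L:vanish}
If $T$ has depth $\leq r$ on $\fh_{\geq s}$ and $T^{s,r}_y=0$ for all $y$, then $T$ vanishes on every $\fh_{y,s}$.
\end{Lem}

\begin{proof}
Let $(A_u)$ be the assertion that, for all $y$, the averages of $T$ over the cosets of $\fh_{y,u}$ in $\fh_{y,s}$ vanish. Define $(A_{u+})$ similarly. We know $(A_{r+})$, and we need $(A_u)$ for all $u>r$.

If $(A_{u'})$ holds for all $r<u'<u$, then $(A_u)$ holds. Also $(A_{u+})$ implies $(A_{u+\epsilon})$ for small $\epsilon>0$. To see this, consider the hyperplanes $\alpha(y)=s$ and $\alpha(y)=v$ in the space of pairs $(y,v)$, where $y$ lies in an apartment and $\alpha$ runs over affine roots, imaginary ones included. This arrangement is locally finite and periodic in $y$. So for $\epsilon$ small, independently of $y'$, the closure of the cell of $(y',u+\epsilon)$ contains a point $(y,u)$. Then $\fh_{y',s}\subseteq\fh_{y,s}$ and $\fh_{y,u+}\subseteq\fh_{y',u+\epsilon}$.

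It remains to deduce $(A_{u+})$ from $(A_u)$ for $u>r$. By Fourier transform along $V_{y,u}$, it suffices to show that $\Av(T;X+\fh_{y,u},Y)=0$ for $X\in\fh_{y,s}$ and $Y\in\fh_{y,-u}$. We may assume that $\bar Y$ is nonzero and nilpotent. The group $H_{y,u-s}$ preserves the coset, and changes $\psi_Y$ by the character $w\mapsto\langle\bar Y,[w,\bar X]\rangle$. So the average vanishes unless $[\bar X,\bar Y]=0$.

In the remaining case, move $y$ slightly along the cocharacter of~\ref{E:MP}(b), to a point $y'$. Then $X+\fh_{y,u}\subseteq\fh_{y',s}$ and $\fh_{y',u}\subseteq\fh_{y,u}$, and $\psi_Y$ is trivial on $\fh_{y',u}$. So the average vanishes by $(A_u)$ at $y'$.
\end{proof}

\begin{Emp}\label{E:res}
{\bf Construction.} Subdivide an apartment by the hyperplanes on which a real affine root takes one of the values $0,s,r$. For a cell $\sigma$ in the closed fundamental alcove, let
\[
\pi_\sigma:[\fh_{\sigma,s}/H_\sigma]\to[\fh/\cL H^{\rm sc}]
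\]
be the natural ind-fp-proper map. Let $T_\sigma$ be the pullback of $T^{s,r}_\sigma$ to its source. It is the image of $\pi_\sigma^!T$ under the right adjoint to the inclusion of the $\fh_{\sigma,r+}$-invariant sheaves.

If $\sigma$ is a face of $\tau$, then $\pi_\tau$ factors through $\pi_\sigma$ by a proper map. Pushforward along it preserves invariant sheaves, since $\fh_{\sigma,r+}\subseteq\fh_{\tau,r+}$. By adjunction we obtain a diagram and a map
\[
\mathcal R(T):=\colim_\sigma\pi_{\sigma!}T_\sigma\to T.
\]
The object $\mathcal R(T)$ is a finite extension of the $\pi_{\sigma!}T_\sigma[\dim\sigma]$.
\end{Emp}

\begin{Prop}\label{P:res}
If $T$ has depth $\leq r$ on $\fh_{\geq s}$, then $\mathcal R(T)\to T$ is an isomorphism on every $\fh_{y,s}$.
\end{Prop}

\begin{proof}
The Fourier transform of $\pi_{\sigma!}T_\sigma$ is induced from $\fh_{\sigma,-r}$, so $\mathcal R(T)$ has depth $\leq r$. By Lemma~\ref{L:vanish}, it suffices to prove that $\mathcal R(T)^{s,r}_y\simeq T^{s,r}_y$ for all $y$.

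\smallskip
{\bf Step 1.} The $H_y$-orbits on the varieties $\cL H^{\rm sc}/H_\sigma$ are represented by the cells $\tau$ of the apartment. Let $\tau^y$ be the cell entered by moving from $\tau$ slightly towards $y$. Let $n(\tau)$ be the number of hyperplanes strictly separating $\tau$ from $y$. Order the orbits lexicographically by $(n(\tau),\dim\tau^y)$.

Passing to a face either lowers this pair or preserves $\tau^y$. Reflection in a wall strictly separating $\tau$ from $y$ lowers $n(\tau)$, as one sees by folding a segment from $y$ to $\tau$. So the boundary of an orbit consists of orbits with smaller $n$. We obtain an exhaustive filtration of $\mathcal R(T)^{s,r}_y$. Its graded pieces are sums of contributions of the sets $\{\tau:\tau^y=c\}$, for cells $c$ with $c^y=c$.

\smallskip
{\bf Step 2.} If $\tau^y=c$, then inspection of affine roots gives
\[
H_y\cap H_\tau=H_y\cap H_c,\qquad\fh_{y,s}\cap\fh_{\tau,s}=\fh_{y,s}\cap\fh_{c,s}=:L,
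\]
\[
\fh_{\tau,r+}+(L\cap\fh_{y,r+})=\fh_{c,r+}+(L\cap\fh_{y,r+}).
\]
The term of $\tau$ is obtained by averaging $T$ over the last lattice, restricting to the image of $L$, and pushing forward along the orbit. So all these terms agree, and the transition maps between them are isomorphisms.

\smallskip
{\bf Step 3.} The point $y$ lies in the affine span of $c$. Let $\partial_yc$ be the union of those closed facets of $\bar c$ for which $y$ is not strictly on the inner side. The cells with $\tau^y=c$ are the faces of $\bar c$ outside $\partial_yc$. Thus $c$ contributes the common term tensored with the chains of the pair $(\bar c,\partial_yc)$.

If $y\notin c$, then $\partial_yc$ is the part of the boundary visible from an exterior point near $y$. It is contractible, so the contribution is zero. If $y\in c$, then $\partial_yc$ is empty and the contribution is $T^{s,r}_y$.
\end{proof}

\subsection{Moderate sheaves}

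The following condition lets us neglect elements which are not regular semisimple.

\begin{Emp}\label{E:mod}
{\bf Definition.} Let $Z_m\subseteq\fh_{\geq0}$ be the closed locus where the discriminant has valuation $\geq m$. Let $\Gamma_mT$ be the pushforward of $T|_{Z_m}$. We call $T$ {\em moderate on $\fh_{\geq s}$} if for every $y$:

(i) $T$ is bounded below on $\fh_{y,s}\smallsetminus Z_m$ for each $m$;

(ii) for each $u>s$, the averages of $\Gamma_mT$ over the cosets of $\fh_{y,u}$ in $\fh_{y,s}$ have a common lower bound which tends to infinity with $m$.

Then every $T^{s,r}_y$ is bounded below. For $s=0$ we say simply {\em moderate}.
\end{Emp}

\begin{Lem}\label{L:mod}
If $T$ has depth $\leq r$ on $\fh_{\geq0}$ and all $T^{0,r}_y$ are bounded below, then $T$ is moderate.
\end{Lem}

\begin{proof}
By Proposition~\ref{P:res}, it suffices to treat $\pi_{\sigma!}T_\sigma$. Condition (i) follows from Lemma~\ref{L:dim}.

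For (ii), filter by the orbits $H_y\tau$. Such an orbit contributes a pushforward from a bundle over it with fiber $L=\fh_{y,0}\cap\fh_{\tau,0}$. The dimension of the orbit equals the codimension of $L$ in $\fh_{y,0}$. So its contribution to the averages of $\Gamma_m$ lies in degrees at least $2\codim_L(Z_m\cap L)-c$, with $c$ independent of $\tau$ and $m$.

The lattice $L$ contains $\fs_{\geq0}$, where $S$ is the maximal torus attached to the apartment. Since $Z_m\cap L$ is a cone, its codimension is at least that of $Z_m\cap\fs_{\geq0}$ in $\fs_{\geq0}$. The latter is independent of $\tau$ and tends to infinity.
\end{proof}

\subsection{Stalks and Fourier coefficients}

In this subsection we fix $r\geq0$ and put $T_y=T_y^{r,r}$ and $D=\dim H^{\der}\leq(h+1)\rho(H)$.

\begin{Emp}\label{E:char}
{\bf Character sheaves on $V_{y,r}$.} (a) By this we mean a perverse sheaf $A$ whose Fourier transform is a simple equivariant perverse sheaf on an orbit closure in $V_{y,-r}$. The class is stable under Verdier duality $\mathbb D$, normalized by $\mathbb D\omega=\omega$. Along the center of $\fh$ such a sheaf is a rank one local system, so its stalks are $\geq-D$.

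\smallskip
(b) Let $r=0$. Parabolic induction and restriction commute with the Fourier transform and take character sheaves to perverse sheaves \cite{Lu,Mi,Le}. Let $\bar X\in\on{Lie}L_y$, and let $L$ be the centralizer of its semisimple part. Near $\bar X$, the pullback of $A$ to $\on{Lie}L$ is its parabolic restriction, which is an extension of character sheaves. The nilpotent part of $\bar X$ has an orbit of codimension $2b(\bar X)+\rho(L)$ in $\on{Lie}L^{\der}$. Hence
\begin{equation}\label{Eq:char}
A_{\bar X}\geq-2b(\bar X)-\rho(L).
\end{equation}
Multiplication by $t^{-r}$ gives the same statement for every integer $r$.

\smallskip
(c) For $Y\in\fh_{y,-r}$, we say that $T$ is {\em $c$-bounded at $(y,Y)$} if
\[
\Av(T;\fh_{y,r},Y)[\dim V_{y,r}]\geq c-r|R_H|-\codim(L_y\bar Y).
\]
The left side is the stalk at $\bar Y$ of the $t$-exact Fourier transform of $T_y$.
\end{Emp}

\begin{Prop}\label{P:up}
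Let $T$ be moderate on $\fh_{\geq r}$. Suppose that at all regular semisimple points $X$ of $\fh_{\geq r}$ we have
\[
T_X\geq c-d(X)-2\kappa_{\geq r}(X)+
\begin{cases}a_r(X)&\text{if }r\in\ZZ,\\3D&\text{if }r\notin\ZZ.\end{cases}
\]
Then $T$ is $c$-bounded at every $(y,Y)$ such that the orbit of $\bar Y$ is defined over $k$.
\end{Prop}

\begin{proof}
It suffices to show that $\Hom(A,T_y)\geq c-r|R_H|$ for all character sheaves $A$. Indeed, restrict the Fourier transform of $T_y$ to the fiber of $V_{y,-r}\to V_{y,-r}/\!/L_y$ through $\bar Y$. The restriction is bounded below, and its lowest perverse cohomology contains the transform of some $A$.

We have $\Hom(A,T_y)=\Hom(\omega,\mathbb DA\otimes^!T)$, computed on $\fh_{y,r}$. By~\ref{E:mod}(ii) we may remove $Z_m$ for large $m$. By Lemma~\ref{L:stalks}, it remains to check that
\begin{equation}\label{Eq:up}
(\mathbb DA)_{\bar X}\otimes T_X\geq c-r|R_H|-2\codim X
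\end{equation}
at regular semisimple points.

Let $r\in\ZZ$. By scaling we may assume that $r=0$. Let $S$ be the centralizer of $X$. The group $L$ in \eqref{Eq:char} has rank $\rk H$, and its center has dimension at least $\rk S-a_0(X)$. So the left side of \eqref{Eq:up} is at least
\[
c-2b(\bar X)-(\rk H-\rk S)-d-2\kappa=c-2\bigl(d+\kappa-\delta+b(\bar X)\bigr).
\]
Now apply Lemma~\ref{L:codim}.

Let $r\notin\ZZ$, and put $j=\lfloor r\rfloor$. Apply Lemma~\ref{L:codim} to $t^{-j}X$, and use $2\delta\leq d$. The center contributes equally to $\dim(\fh_{y,j}/\fh_{y,r})$ and to $\sum_{j\leq u<r}\kappa_u(X)$. Therefore, in $\fh_{y,r}$,
\[
\codim X\geq\tfrac12\bigl(d(X)-r|R_H|\bigr)+\kappa_{\geq r}(X)-D.
\]
Together with $(\mathbb DA)_{\bar X}\geq-D$, this gives \eqref{Eq:up}.
\end{proof}

\begin{Prop}\label{P:down}
Let $T$ have depth $\leq r$ on $\fh_{\geq r}$. Suppose that the Fourier transform of each $T_y$ is supported on finitely many orbits, and that $T$ is $c$-bounded at every $(y,Y)$. Then at all regular semisimple points $X$ of $\fh_{\geq r}$ we have
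\[
T_X\geq c-d(X)-
\begin{cases}a_r(X)&\text{if }r\in\ZZ,\\2D&\text{if }r\notin\ZZ.\end{cases}
\]
\end{Prop}

\begin{proof}
Extending scalars, we may assume that $X$ is defined over $k$. Each $T_y$ is built by extensions and filtered colimits from character sheaves placed in degrees $\geq c-r|R_H|$.

Let $r\notin\ZZ$, and apply Proposition~\ref{P:res} with $s=r$. The stalks of $T_\sigma$ are $\geq c-r|R_H|-D$. By Lemma~\ref{L:dim} for $t^{-\lfloor r\rfloor}X$, twice the dimension of $\pi_\sigma^{-1}(X)$ is at most $d(X)-(r-1)|R_H|$. Finally $\dim\sigma\leq\rho(H)$, and $|R_H|+\rho(H)=D$. The assertion follows.

Let $r\in\ZZ$. We may assume that $r=0$. Put $J=Z_H(X_0)$. Pull $T$ back along $Z\mapsto X_0+Z$ to $\fj_{>0}$, and let $T'\in\cD_J$ be the extension by zero. By Lemma~\ref{L:slice}, $T'$ has depth $\leq0$ on $\fj_{\geq0}$. By the same lemma, $T'_\sigma$ is supported over nilpotent elements $\bar Z$, where its stalk is that of $T_\sigma$ at $\bar X_0+\bar Z$. The reductive quotient of $J_\sigma$ has semisimple rank $\rk J^{\der}-\dim\sigma$. So \eqref{Eq:char} gives
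\[
(T'_\sigma[\dim\sigma])_{\bar Z}\geq c-2b(\bar Z)-\rk J^{\der}.
\]
By Lemma~\ref{L:dim}, the part of $\pi_\sigma^{-1}(X-X_0)$ where the reduction is conjugate to $\bar Z$ has dimension at most $\delta-b(\bar Z)$. Proposition~\ref{P:res} for $T'$ now gives
\[
T_X\geq c-2\delta-\rk J^{\der}=c-d-(\rk S-\rk J+\rk J^{\der})=c-d-a_0.\qedhere
\]
\end{proof}

\section{Induction from a twisted Levi subgroup}

In this section $\zeta\in\fh$ is homogeneous of degree $-r\leq0$, and $H'=Z_H(\zeta)$.

\subsection{The functors}

Put $\Sigma=\zeta+\fh'_{>-r}$, and let $\iota:[\Sigma/\cL H']\to[\fh/\cL H]$ be the natural map.

\begin{Lem}\label{L:ind}
The functor $\iota^!$ has a fully faithful left adjoint $\iota_!$. Objects of its image vanish on every subscheme disjoint from $\Ad(\cL H)\Sigma$.
\end{Lem}

\begin{proof}
For $Y\in\Sigma$, the element $\zeta$ is the component of degree $-r$ of the semisimple part of $Y$. Hence
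\begin{equation}\label{Eq:inj}
Y\in\Sigma,\quad\Ad(g)Y\in\Sigma\quad\Longrightarrow\quad g\in\cL H'.
\end{equation}
For $x$ in the enlarged building of $H'$, let $Q\subseteq\cL H$ and $Q'\subseteq\cL H'$ be its stabilizers, and put $C=\zeta+\fh'_{x,(-r)+}$. The maps $\pi':[C/Q']\to[\Sigma/\cL H']$ are ind-fp-proper, and finitely many of them are jointly surjective. By proper descent, the objects $\pi'_!B$ generate $\cD([\Sigma/\cL H'])$.

By \eqref{Eq:inj} and the proof of Lemma~\ref{L:slice}, $Q\times^{Q'}C$ is the preimage in $\fh_{x,-r}$ of the closed orbit $Q\bar\zeta$. So $\pi=\iota\circ\pi'$ is also ind-fp-proper. Therefore $\iota_!$ exists, and $\iota_!\pi'_!=\pi_!$. The assertion on supports follows by base change.

Finally, $[C/Q']$ maps to the pullback of $\pi$ along $\iota$. This map is proper, and is bijective on points by \eqref{Eq:inj}. So $\pi'_!B\to\iota^!\pi_!B$ is an isomorphism.
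\end{proof}

\begin{Emp}
{\bf Matching.} (a) Let $\cD_{H'}^\zeta\subseteq\cD_{H'}$ consist of the sheaves whose Fourier transform is supported on $\Sigma$. Conjugating $\iota_!$ and $\iota^!$ by Fourier transforms gives adjoint functors
\[
\Phi_\zeta:\cD_{H'}^\zeta\rightleftarrows\cD_H:\Psi_\zeta,\qquad\Psi_\zeta\Phi_\zeta\simeq\on{Id}.
\]

(b) Let $\mathfrak u\subseteq\fh'^\perp$ be an $F$-subspace on which $\langle\zeta,[-,-]\rangle$ is nondegenerate. For a lattice $L\subseteq\mathfrak u$, let $v(L)$ be the relative dimension of $L$ and its dual lattice for this form. Then $v(L)-v(L')=2\dim(L/L')$. In the cases below, the dual of $\mathfrak u_{y,s}$ is $\mathfrak u_{y,(r-s)+}$.

\smallskip
(c) Let $0\leq s\leq r$. We say that $T\in\cD_H$ and $T'\in\cD_{H'}$ {\em match at level $s$} if, for every $y\in\cB(H')$,
\[
\Av(T;\fh_{y,s},Y)[v(\fh'^\perp_{y,s})]\simeq\Av(T';\fh'_{y,s},Y)
\]
as families over $Y\in\Sigma_y(\zeta)$. No compatibility between different $y$ is required.
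\end{Emp}

\begin{Lem}\label{L:match}
(a) After a shift of $\Psi_\zeta$, and the opposite shift of $\Phi_\zeta$, every $T$ matches $\Psi_\zeta T$ at all levels. We use this normalization from now on.

(b) Matching at level $s$ implies matching at all levels in $[s,r]$.

(c) If $T$ and $T'$ match at level $r$ and $Y\in\Sigma_y(\zeta)$, then $T$ is $c$-bounded at $(y,Y)$ if and only if $T'$ is.

(d) The functors $\Phi_\zeta$ and $\Psi_\zeta$ preserve moderate sheaves.
\end{Lem}

\begin{proof}
By \eqref{Eq:FT} and Lemma~\ref{L:slice} for $\widehat T$,
\[
\Av(T;\fh_{y,s},Y)[2\dim\fh_{y,s}]\simeq\Av(\widehat T;Y+\fh'_{y,(-s)+},0).
\]
The number $2\dim\fh_{y,s}-2\dim\fh'_{y,s}-v(\fh'^\perp_{y,s})$ is independent of $y$ and $s$. So matching means that, up to a fixed shift, $\widehat T$ and $\widehat T'$ have the same averages over the cosets of $\fh'_{y,(-s)+}$ in $\Sigma_y(\zeta)$. This gives (a) and (b).

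For (c), the determinant of $\ad\zeta$ on $\fh'^\perp$ has valuation $-r\dim_F\fh'^\perp$. Hence
\[
v(\fh'^\perp_{y,r})=\dim(\fh'^\perp_{y,r}/\fh'^\perp_{y,r+})-r(|R_H|-|R_{H'}|).
\]
By~\ref{E:MP}(d), the orbits of $\bar Y$ for $H$ and for $H'$ have the same codimension. Now compare the definitions.

For (d), the resulting sheaf has depth $\leq r$. By Lemma~\ref{L:mod}, we must bound below, for fixed $y$, its averages over the lattice of level $0$ against all $\psi_Y$ with $Y$ of level $-r$. Such an average vanishes unless $Y$ is conjugate under the parahoric into $\Sigma_y(\zeta_1)$, for one of finitely many conjugates $\zeta_1$ of $\zeta$. In that case it is bounded by matching at level $0$.
\end{proof}

\subsection{Descent}

\begin{Emp}\label{E:des}
{\bf Definition.} (a) Let $\g\in\fh$ be homogeneous of degree $s\geq0$, and let $J=Z_H(\g)$. Define $\Des_\g T\in\cD_J$ to be the pullback of $T[-s\dim_F\fj^\perp]$ along $X\mapsto\g+X$. If $T$ is moderate on $\fh_{\geq s}$, then $\Des_\g T$ is moderate on $\fj_{\geq s'}$ for all $s'>s$. This follows from Lemma~\ref{L:slice} applied to $\Gamma_mT$, since $d_H(\g+X)=d_J(X)+s\dim_F\fj^\perp$ for $X\in\fj_{>s}$.

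\smallskip
(b) For $\g=\sum_{0\leq u<r}\g_u$ in a Cartan subalgebra, we define $\Des_\g$ by composing these functors in order of increasing degree. Let $J=Z_H(\g)$, and let $X\in\fj_{\geq r}$ be regular semisimple in $J$. Then
\begin{equation}\label{Eq:des}
T_{\g+X}\geq c-d_H(\g+X)\quad\Longleftrightarrow\quad(\Des_\g T)_X\geq c-d_J(X).
\end{equation}
\end{Emp}

\begin{Prop}\label{P:descent}
Let $\g\in\fh'$ be homogeneous of degree $s$, with $0\leq s<r$. If $T$ and $T'$ match at level $s$, then $\Des_\g T$ and $\Des_\g T'$ match at all levels in $(s,r]$.
\end{Prop}

\begin{proof}
Put $J=Z_H(\g)$ and $J'=J\cap H'$. We have orthogonal decompositions
\[
\fh=\fj'\oplus\fa\oplus\fb\oplus\fq,\qquad\fj=\fj'\oplus\fa,\qquad\fh'=\fj'\oplus\fb.
\]
Fix $y\in\cB(J')$ and a parameter $Y\in\fj'\cap\Sigma_y(\zeta)$, and omit both from the notation. Put $m=(r+s)/2$ and $C=\g+\fj'_{s+}$.

\smallskip
{\bf Step 1.} Apply Lemma~\ref{L:slice} to the Fourier transform of $\Des_\g T$ and the coset $Y+\fj'_{-s}$, with $(-r,-s)$ in place of $(s,r)$. It shows that the transversal lattices $\fa_{-s}$ and $\fa_{(-m)+}$ give the same average. By \eqref{Eq:FT},
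\[
\Av(T;\g+\fj_{s+})[v(\fa_{s+})]\simeq\Av(T;C+\fa_m)[v(\fa_m)].
\]

{\bf Step 2.} Put $C_0=C+\fa_m+\fb_{m+}+\fq_{m+}$. Lemma~\ref{L:slice} for the element $\g$ gives
\[
\Av(T;C+\fa_m)\simeq\Av(T;C_0),\qquad\Av(T';C)\simeq\Av(T';C+\fb_{m+}).
\]

{\bf Step 3.} Let $W$ be a complement to $\fq_{(m-s)+}$ in $\fq_{m-s}$. The map $(w,X)\mapsto\Ad(e(w))X$ is an isomorphism $W\times C_0\simeq C_0+\fq_m$. By~\ref{E:MP}(e), it pulls $\langle Y,-\rangle$ back to
\[
\langle Y,X\rangle+\tfrac12\langle[Y,w],[w,\g]\rangle.
\]
Here the linear term vanishes because $[Y,w]\in\fq_{-m}$, and the term with $w'$ vanishes because $[Y,\g]=0$.

The quadratic form on $W$ is nondegenerate, as $\ad Y$ and $\ad\g$ commute and are invertible on the graded space of $\fq$. Its discriminant is independent of $Y$, since $\bar Y-\bar\zeta$ is nilpotent and commutes with $\bar\zeta$. So its Gauss sum is a constant line, and
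\[
\Av(T;C_0+\fq_m)\simeq\Av(T;C_0)[-\dim W].
\]

{\bf Step 4.} By \eqref{Eq:FT}, $\Av(T;C_0+\fq_m)$ is a shift of the average of $\widehat T\otimes\psi_{-\g}$ over
\[
Y+\fj'_{-s}+\fb_{-m}+\fh'^\perp_{(-m)+}.
\]
Lemma~\ref{L:slice} allows us to drop the last summand. The remaining coset lies in $\Sigma_y(\zeta)$ and is stable under $\fh'_{(-s)+}$, on which $\psi_{-\g}$ is trivial. By the matching at level $s$, we may therefore replace $\widehat T$ by $\widehat T'$. Transforming back gives
\[
\Av(T;C_0+\fq_m)[v(\fa_m)+v(\fq_m)]\simeq\Av(T';C+\fb_{m+}).
\]

{\bf Step 5.} The dual of $\fq_m$ is $\fq_{(m-s)+}$, which $\ad\g$ maps isomorphically onto $\fq_{m+}$. Hence $v(\fq_m)-\dim W=-s\dim_F\fq$. Combining the steps, we get
\[
\Av(T;\g+\fj_{s+})[v(\fa_{s+})-s\dim_F\fq]\simeq\Av(T';\g+\fj'_{s+}).
\]
After a shift by $-s\dim_F\fb$, this is the required matching at $y$ at levels slightly above $s$. The proof of Lemma~\ref{L:match}(b) gives the remaining levels.
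\end{proof}

\begin{Lem}\label{L:supp}
Let $T$ lie in the image of $\Phi_\zeta$, and let $\g$ and $J$ be as in~\ref{E:des}(b). Then $\Des_\g T$ has depth $\leq r$ on $\fj_{\geq r}$. The Fourier transform of $(\Des_\g T)^{r,r}_y$ is supported on finitely many orbits. Each of them meets the image of $\fj\cap\Sigma_y(\zeta_1)$ for some $H(F)$-conjugate $\zeta_1\in\fj$ of $\zeta$ with $y\in\cB(Z_J(\zeta_1))$.
\end{Lem}

\begin{proof}
Let $u\geq r$, $X\in\fj_{y,r}$ and $Y\in\fj_{y,-u}$. By repeated use of Lemma~\ref{L:slice}, $\Av(\Des_\g T;X+\fj_{y,u},Y)$ is a shift of $\Av(T;\g+X+\fh_{y,u},Y)$. By \eqref{Eq:FT} and Lemma~\ref{L:ind}, it vanishes unless $Y+\fh_{y,(-u)+}$ meets $\Ad(\cL H)\Sigma$.

For $u>r$ this forces $\bar Y$ to be nilpotent. For $u=r$, lift the semisimple part of $\bar Y$ to a homogeneous $\zeta_1\in\fj$, using~\ref{E:MP}(d). Then $\zeta_1$ and $\zeta$ have the same $H$-invariants. They are conjugate over $F$, since $H^1(F,H')$ is trivial. Finiteness follows from~\ref{E:MP}(b).
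\end{proof}

Taking $H=H'$, we see that the lemma also applies to every object of $\cD^\zeta_{H'}$, with $\zeta_1=\zeta$.

\section{Application to character sheaves}

\subsection{Propagation of stalk bounds}

\begin{Emp}\label{E:eps}
{\bf Error terms.} (a) For $S$ and $\g$ as in~\ref{E:inv}, and $u\geq0$, put
\[
\ep^H_u(\g)=\sum_{u\leq v<u+1}a_v(\g)\ \text{ if }u\in\ZZ,\qquad
\ep^H_u(\g)=10h\,\rho(Z_H(\g_{<u}))\ \text{ if }u\notin\ZZ.
\]
If $S\subseteq H'\subseteq H$, then $\ep_u^{H'}\leq\ep_u^H$.

\smallskip
(b) Let $U\subseteq[0,r)$ be finite, and put $f^H=\sum_{u\in U}\ep_u^H$. Fix $\g_{<r}$, with centralizer $J$, and let $S\subseteq J$ and $\g_{\geq r}$ vary. Then $f^H(\g)$ and $\kappa_{<r}(\g)$ are constant if $r\in\ZZ$. Otherwise each of them varies by at most $\rho(J)$.

Indeed, $\fs$ is the sum of the center of $\fj$ and of $\fs\cap\on{Lie}J^{\der}$. The second summand contributes exactly $\rho(J)$ to every full interval of degrees of length one below $r$. Only the interval $[\lfloor r\rfloor,\lfloor r\rfloor+1)$ has a variable contribution.
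\end{Emp}

\begin{Prop}\label{P:main}
In the situation of Section~3, let $r>0$, and let $f$ be as in~\ref{E:eps}(b). In each inequality below, $\g$ runs over the bounded regular semisimple points of the relevant Lie algebra.

(a) Let $K'\in\cD^\zeta_{H'}$ be moderate, with $K'_\g\geq-d_{H'}-f^{H'}$. Then $(\Phi_\zeta K')_\g\geq-d_H-f^H-\ep_r^H$.

(b) Let $T\in\cD_H$ be moderate, with $T_\g\geq-d_H-2\kappa+f^H+\ep^H_r$. Then $(\Psi_\zeta T)_\g\geq-d_{H'}-2\kappa+f^{H'}$.
\end{Prop}

\begin{proof}
Fix a point $\g$ at which the conclusion is to be proved. Put $J=Z_H(\g_{<r})$ and $\Des=\Des_{\g_{<r}}$. Extend scalars to the algebraic closure of $k(\g_{<r})$; this does not change the numbers $\kappa_{\geq r}(\g_{<r}+X)$. Put $\theta=0$ if $r\in\ZZ$, and $\theta=\rho(J)$ otherwise. The descents of moderate sheaves are moderate in depth $\geq r$, by~\ref{E:des}(a).

\smallskip
(a) Put $K=\Phi_\zeta K'$. Let $\zeta_1$ be as in Lemma~\ref{L:supp}, and let $K'_1$ be the corresponding conjugate of $K'$. It is defined on a Lie algebra containing the components of $\g_{<r}$. By Lemma~\ref{L:match} and Proposition~\ref{P:descent}, $\Des K$ and $\Des K'_1$ match at level $r$.

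By \eqref{Eq:des}, \ref{E:eps} and the inequality $a_r\leq\kappa_r$, the sheaf $\Des K'_1$ satisfies the hypothesis of Proposition~\ref{P:up} with
\[
c=-f^H(\g)-\theta-3(h+1)\theta.
\]
By Lemmas~\ref{L:match}(c) and~\ref{L:supp}, $\Des K$ is $c$-bounded everywhere. Apply Proposition~\ref{P:down}. Beyond $f^H(\g)$, the total loss is at most $a_r(\g)$ if $r\in\ZZ$, and at most $(5h+6)\theta$ otherwise. In both cases it is at most $\ep_r^H(\g)$.

\smallskip
(b) Put $T'=\Psi_\zeta T$. As before, $\Des T$ and $\Des T'$ match at level $r$. By \eqref{Eq:des} and~\ref{E:eps}, $\Des T$ satisfies the hypothesis of Proposition~\ref{P:up} with
\[
c=-2\kappa_{<r}(\g)+f^H(\g)-3\theta+10h\theta-3(h+1)\theta.
\]
By Lemmas~\ref{L:match}(c) and~\ref{L:supp}, Proposition~\ref{P:down} applies to $\Des T'$ with this $c$. If $r\in\ZZ$, it loses $a_r(\g)\leq2\kappa_{\geq r}(\g)$. Otherwise it loses at most $2(h+1)\theta$, and $10h\geq5h+8$. Since $f^H\geq f^{H'}$, the assertion follows.
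\end{proof}

\subsection{Character sheaves}

\begin{Emp}
{\bf Depth zero.} For $x\in\cB(M)$ and a character sheaf $A$ on $V_{x,0}$ with nilpotent Fourier support, let $P_{x,A}\in\cD_M$ be the pushforward of its inflation from $[\fm_{x,0}/M_x]$. Let $P$ be the finite sum of these objects, with one $x$ in each face of an alcove. Their Fourier transforms are supported on $\fm_{>0}$.

We give $\Ch(M)$ the $t$-structure for which $\Ch(M)^{\leq0}$ is generated by $P$ under colimits and extensions. Write $N_y=N_y^{0,0}$. By adjunction, $\Hom(P_{y,A},N)$ is the $L_y$-equivariant $\Hom(A,N_y)$. So $N\in\Ch(M)^{\geq0}$ if and only if $N_y\in\pD^{\geq0}$ for all $y$.
\end{Emp}

\begin{Lem}\label{L:heart}
The functors $N\mapsto N_y$ are $t$-exact. The functor $\tau\mapsto\tau\otimes^L_EP$ identifies right modules over $E=H^0\Hom(P,P)$ with the heart of $\Ch(M)$.
\end{Lem}

\begin{proof}
Filter $(P_{x,A})_y$ by the $M_y$-orbits on $\cL M/M_x$. For the orbit of a point $x'$, the images of $M_y\cap M_{x'}$ in $L_{x'}$ and $L_y$ are parabolic subgroups with a common Levi quotient. The graded piece is the corresponding parabolic restriction of $A$, followed by parabolic induction. There is no shift, because the dimension of the orbit equals the codimension of $\fm_{y,0}\cap\fm_{x',0}$ in $\fm_{y,0}$. By~\ref{E:char}(b), $P_y$ is perverse. This proves the first assertion, and shows that $P$ lies in the heart.

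Equivariant perverse sheaves on a nilpotent cone form a semisimple category. So $P$ is a compact projective generator of the heart. Moreover, $P_y=\bigoplus_AA\otimes H^0\Hom(P_{y,A},P)$, and each multiplicity space is a projective $E$-module. Hence $(\tau\otimes^L_EP)_y$ is perverse for all $y$. The second assertion follows.
\end{proof}

\begin{Emp}\label{E:chain}
{\bf Arbitrary depth.} (a) Let $r_1>\dots>r_{n-1}$ be the positive breaks of $\la$, and put $r_n=0$. Then $n\leq\rho+1$. Put $G_0=G_F$ and $G_i=Z_G(\la_{\leq-r_i})$, so that $G_n=M$.

The element $\la_{<-r_i}$ is central in $\fg_{i-1}$. Twisting by its Artin--Schreier sheaf changes neither stalk bounds nor moderateness. After this twist, the pair $G_i\subseteq G_{i-1}$ is as in Section~3, with $\zeta=\la_{-r_i}$.

We define $\Phi_\la$ as the twist by $\psi_{-\la}$ followed by the $n$ resulting functors $\Phi_\zeta$. It is fully faithful by Lemma~\ref{L:ind}. Let $\Psi_\la:\cD_G\to\cD_M$ be the composite of the right adjoints. It commutes with colimits.

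\smallskip
(b) Let $y\in\cB(M)$ and $Y\in\fm_{y,0}$. If $\bar Y$ is nilpotent, then matching at level $0$ gives
\begin{equation}\label{Eq:coef}
\Av(\Psi_\la T;\fm_{y,0},Y)\simeq\Av(T;\fg_{y,0},\la+Y)[c_y],
\end{equation}
with $c_y$ independent of $T$ and $Y$. For other $Y$ the left side vanishes.

\smallskip
(c) Put $\ep=\sum_{i=1}^n\ep^G_{r_i}$.
\end{Emp}

\begin{Prop}\label{P:bounds}
(a) If $N\in\Ch(M)^{\geq0}$, then $\Phi_\la(N)$ is moderate, and $\Phi_\la(N)_\g\geq-d(\g)-\ep(\g)$ at all points of $\fC_\bullet$.

(b) If $T\in\cD_G$ is moderate and $T_\g\geq-d(\g)-2\kappa(\g)+\ep(\g)$ at all points of $\fC_\bullet$, then $(\Psi_\la T)_y\in\pD^{\geq0}$ for all $y$.
\end{Prop}

\begin{proof}
(a) By Lemma~\ref{L:mod}, $N$ is moderate. By Lemma~\ref{L:match}(d), so are its successive inductions. The sheaf $N$ is $0$-bounded everywhere at level $0$. By Lemmas~\ref{L:match}(c) and~\ref{L:supp}, Proposition~\ref{P:down} applies to its induction to $G_{n-1}$, and gives stalks $\geq-d-\ep_0$. Now apply Proposition~\ref{P:main}(a) for $r_{n-1},\dots,r_1$.

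(b) Apply Lemma~\ref{L:match}(d) and Proposition~\ref{P:main}(b) for $r_1,\dots,r_{n-1}$. We obtain a moderate sheaf on $\fg_{n-1}$ with stalks $\geq-d-2\kappa+\ep_0$. Now use Proposition~\ref{P:up} with $r=0$, and Lemma~\ref{L:match}(c).
\end{proof}

\begin{Lem}\label{L:eps}
We always have $\ep\leq12h\rho^2$. Under the hypothesis of Theorem~\ref{T:A} we have $\ep\leq a$.
\end{Lem}

\begin{proof}
We have $\ep_0\leq\rho$, and there are at most $\rho$ other terms, each at most $10h\rho$. This gives the first inequality.

Note that $a=\sum_{j\in\ZZ_{\geq0}}\ep_j$. This settles the case of integral breaks. Otherwise let $r$ be the smallest non-integral break, and put $\rho'=\rho(Z_G(\g_{<r}))$. The non-integral breaks contribute at most $10h\rho\rho'$ to $\ep(\g)$. For each integer $0\leq j<\lfloor r\rfloor$ we have $\ep_j(\g)\geq\rho'$. At least $12h\rho-\rho-1\geq10h\rho$ of these integers are not among the $r_i$. So $\ep(\g)\leq a(\g)$.
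\end{proof}

\subsection{Proof of the main results}

\begin{Emp}\label{E:BKV}
{\bf The perverse $t$-structure.} We recall the following from \cite{BKV1}; compare \cite[Sections~1.3, 2.3 and~3]{BKV2}. The stack $[\fC_\bullet/\cL G]$ is stratified by root valuations. Each reduced stratum has the form $[\fs^\circ/W^\circ\ltimes(\cL S)_{\rm red}]$. Here $\fs^\circ\subseteq\fs_{\geq0}$ is a root valuation stratum, $W^\circ$ is finite, and $\cL S$ acts trivially. The functions $d$ and $a$ are constant on $\fs^\circ$.

Perverse degrees on a stratum are measured after pullback to $\fs^\circ$. A sheaf $K$ lies in $\pD^{\geq0}$ if $\eta^!K\in\pD^{\geq-d-a}$ for the inclusion $\eta$ of every stratum. It lies in $\pD^{\leq0}$ if $\Hom(K,\eta_*Q)\geq0$ for every stratum and every $Q\in\pD^{\geq-d-a}$.
\end{Emp}

\begin{proof}[Proof of Theorems~\ref{T:A} and~\ref{T:B}]
Put $C=0$ under the hypothesis of Theorem~\ref{T:A}, and $C=12h\rho^2$ otherwise. By Lemma~\ref{L:eps}, $\ep\leq a+C\leq\kappa+C$.

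\smallskip
{\bf Step 1.} If $T\in\cD_G$ vanishes on $\fC$, then $(\Psi_\la T)_y=0$ for all $y$, by \eqref{Eq:coef}. So $\Hom(\Phi_\la(N),T)=0$ for all $N\in\Ch(M)$. Hence $\Phi_\la(N)$ is supported on the closed locus $\fC$.

\smallskip
{\bf Step 2.} Let $N\in\Ch(M)^{\geq0}$. Proposition~\ref{P:bounds}(a) and Lemma~\ref{L:eps} give the stalk bound of Theorem~\ref{T:B}. They also show that $\Phi_\la(N)$ is bounded below on each $\fs^\circ$, with stalks $\geq-d-a-C$. By Lemma~\ref{L:stalks}, $\Phi_\la(N)_\bullet\in\pD^{\geq-C}$.

\smallskip
{\bf Step 3.} Let $Q\in\pD^{\geq-d-a}$ be a sheaf on a stratum, and let $T\in\cD_G$ be its $*$-pushforward. We claim that $(\Psi_\la T)_y\in\pD^{\geq-C}$ for all $y$.

The sheaf $Q$ is the filtered colimit of its averages over $\fs_{\geq u}$, as $u\to\infty$. These lie in $\pD^{\geq-d-a}$, because averaging is right adjoint to a $t$-exact pullback. So we may assume that $Q$ has finite level, and hence is bounded below. Then $T$ is moderate, since $\Gamma_mT=0$ for large $m$. Its stalks vanish outside the stratum. On the stratum, \ref{E:stalks}(d) gives
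\[
T_\g\geq-d-a-(\kappa-a)\geq-d-2\kappa+\ep-C.
\]
The claim follows from Proposition~\ref{P:bounds}(b).

\smallskip
{\bf Step 4.} Let $N\in\Ch(M)^{\leq0}$. By Steps~1 and~3,
\[
\Hom(\Phi_\la(N)_\bullet,\eta_*Q)\simeq\Hom(\Phi_\la(N),T)\simeq\Hom(N,\Psi_\la T)\geq-C.
\]
So $\Phi_\la(N)_\bullet\in\pD^{\leq C}$. The assertion on coinvariants follows from Lemma~\ref{L:heart}, as $\Phi_\la$ commutes with colimits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:C}]
Let $N\in\Ch(M)$ and $N'\in\Ch(M')$ be bounded. Put $K=\Phi_\la(N)$ and $K'=\Phi_{\la'}(N')$. Both are supported on $\fC$. The fiber of the restriction map from $\Hom(K,K')$ to the corresponding complex on $[(\fC\smallsetminus Z_m)/\cL G]$ is
\[
\Hom(K,\Gamma_mK')\simeq\Hom(N,\Psi_\la\Gamma_mK').
\]
By Proposition~\ref{P:bounds}(a), $K'$ is moderate. By \eqref{Eq:coef}, applied to the finitely many faces of an alcove, this fiber has a lower bound which tends to infinity with $m$. Passing to the limit, we get
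\[
\Hom(K_\bullet,K'_\bullet)\simeq\Hom(K,K')\simeq\Hom(N,\Psi_\la\Phi_{\la'}N').
\]
If the two data are equal, this is $\Hom(N,N')$. If they are not conjugate, then no conjugate of $\la'+\fm'_{>0}$ meets $\la+\fm_{>0}$, because the polar part of a semisimple part is determined by the element (see also \cite[Section~2]{NY}). In that case $\Psi_\la\Phi_{\la'}=0$, by the base change argument in the proof of Lemma~\ref{L:ind}.
\end{proof}

\end{document}
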